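\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal C}
\newcommand{\bB}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\II}{\mathbb I}
\newcommand{\NN}{\mathbb N_0}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\cb}{\overline c}

\title{Cartan Graphs of Nichols Algebras over Coquasi-Hopf Algebras\\
via Derivations and Hilbert Series}
\author{Claude}
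\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Li and Liu that
the reflections of a tuple of finite-dimensional simple Yetter--Drinfeld
modules over a coquasi-Hopf algebra, when they all exist, form a Cartan
graph. One commutation relation between the adjoint action and a skew
derivation determines how a reflection changes the Hilbert series of the
Nichols algebra. The Cartan graph axioms are then read off from the
logarithm of this series, taken over the Grothendieck ring. The proof is
valid in any abelian rigid braided monoidal category whose objects have
finite length.
\end{abstract}

\section{Introduction}

\subsection{Notation}
The following conventions are in force in all sections.
\begin{itemize}
\item $\II=\{1,\ldots,\theta\}$, and $(\alpha_i)_{i\in\II}$ is the standard
basis of $\ZZ^\theta$.
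\item $\C$ is an essentially small abelian rigid braided monoidal category
whose objects have finite length. Its unit is $\one$ and its braiding is
$c$. The same monoidal category with the braiding
$\cb_{X,Y}=c_{Y,X}^{-1}$ is denoted by $\overline\C$.
\item In a tensor product of morphisms, $X$ stands for $\id_X$.
\item A \emph{tuple} is a family $M=(M_1,\ldots,M_\theta)$ of simple objects
of $\C$, and $\bB(M)$ is the Nichols algebra of
$M_1\oplus\cdots\oplus M_\theta$.
\item $[X]$ is the class of $X$ in the Grothendieck ring of $\C$. We identify
the isomorphism class of a tuple $M$ with $[M]=([M_1],\ldots,[M_\theta])$.
\end{itemize}

\subsection{Reflections over Hopf and coquasi-Hopf algebras}

Reflections of Nichols algebras generalize Lusztig's symmetries of quantum
groups \cite{Lus}. They were constructed by Heckenberger \cite{H06} for
diagonal braidings, and by Andruskiewitsch, Heckenberger and Schneider
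\cite{AHS} for semisimple Yetter--Drinfeld modules over a Hopf algebra.
Later they were explained by an equivalence between Yetter--Drinfeld
categories over dually paired Hopf algebras \cite{HSdual,BLS}.

Iterated reflections of a tuple $M$ produce a semi-Cartan graph $\G(M)$.
The theory of Weyl groupoids \cite{HY} applies to it once two more axioms
are known: every real root is positive or negative, and the reflections
satisfy the rank-two Coxeter relations. Over a Hopf algebra, Heckenberger
and Schneider first obtained these axioms under a semisimplicity
hypothesis, by decomposing $\bB(M)$ into Nichols algebras of simple objects
\cite{HS10}. The general Hopf case is treated in \cite[Chapter~14]{HS20}
by means of coideal subalgebras, a method that goes back to \cite{HS13}.

Li and Liu \cite[Theorem~A]{LL} extended the result to coquasi-Hopf
algebras; see also \cite{Li1}. They construct the equivalence between the
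categories of rational Yetter--Drinfeld modules over $\bB(M_i)$ and
$\bB(M_i^*)$, and identify the coinvariants of $\bB(M)$ with a Nichols
algebra in the first category. They then transport left and right coideal
subalgebras along reduced sequences and compare the resulting
factorizations. More recently, in answer to a question of Lentner
\cite{Len}, Li \cite{Li2} carried the first half of this argument over to
abelian rigid braided categories, where it yields a semi-Cartan graph.

\subsection{Derivations, Hilbert series and Cartan graphs}

We prove the theorem of Li and Liu in the following form.

\medskip
\noindent\textbf{Theorem A.} \emph{(Theorem~\ref{thm:main})}
If a tuple $M$ of simple objects of $\C$ admits all reflections, then
$\G(M)$ is a Cartan graph. In particular, this holds when the $M_i$ are
finite-dimensional simple Yetter--Drinfeld modules over a coquasi-Hopf
algebra with bijective antipode.
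\medskip

The proof has two steps. Write $\bB(M)\cong K_i^M\ot\bB(M_i)$, where
$K_i^M$ is the algebra of coinvariants. The first step is the identity
\begin{equation}\label{eq:intro}
 \bigl[(K_i^{R_i(M)})_{s_i^M(\beta)}\bigr]=\bigl[(K_i^M)_\beta\bigr],
 \qquad\beta\in\ZZ^\theta .
\end{equation}
The adjoint action of $M_i$ and the skew derivation with respect to $M_i$
operate on $K_i^M$ and satisfy a commutation relation. Transposition
exchanges their roles and reproduces the same relation for $M_i^*$. This
suffices to map $K_i^M$ onto a coinvariant algebra of the reflected tuple,
and a comparison of lengths gives \eqref{eq:intro}.

The second step uses the series
\[
 \log\sum_\beta\,[\bB(M)_\beta]\,t^\beta .
\]
Its coefficient at $\alpha_k$ is $[M_k]$, and by \eqref{eq:intro} the
$i$-th reflection only relabels the coefficients off the line
$\ZZ\alpha_i$. Hence every real root lies, up to sign, in the support of a
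power series, which is the positivity axiom. Moreover, a morphism of the
Weyl groupoid that acts trivially on $\ZZ^\theta$ has equal source and
target, which gives the Coxeter relations.

The argument needs no Hopf pairings, bosonizations or Yetter--Drinfeld
modules over $\bB(M_i)$. It also needs no reduced sequences and no
transport of coideal subalgebras. Apart from the standard facts listed in
Section~2, everything is proved here, including the simplicity of the
reflected objects and the semi-Cartan axioms. We do not recover the
description of the coproduct of $\bB(R_i(M))$ or the factorizations of
coideal subalgebras, which \cite{LL} obtains along the way.

Several ingredients are borrowed. Recognizing a reflected Nichols algebra
by its skew derivations is the original method of \cite{H06,AHS}, and
Lemmas~\ref{lem:K}, \ref{lem:partial} and~\ref{lem:string} are categorical
forms of facts that are well known over Hopf algebras. The map $T$ in
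Theorem~\ref{thm:reflection} is a version of the Lusztig isomorphism
\cite{Lus,H10,LL}. We construct it through its graph, as in the proof of
the isomorphism theorem for semisimple Lie algebras in
\cite[\S14.2]{Hum}. Deducing the axioms from an invariant labelling of
roots by simple objects is the strategy of \cite{HS10}, and the rank-two
argument is standard; compare \cite{HY}. In our proof the logarithm
replaces the tensor decomposition of \cite{HS10}, and it exists without
any hypothesis. For Kac--Moody algebras, recovering root multiplicities
from a logarithm is classical \cite{BM}.

\subsection{Organization of the paper}

Section~2 contains the definitions and the standard facts that we use.
In Section~3 we prove \eqref{eq:intro} and the semi-Cartan axioms. The
remaining two axioms are derived in Section~4.

\section{Preliminaries}

This section fixes our conventions on Cartan graphs, braided categories
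and Nichols algebras. The terminology is that of \cite{HS20,LL}.

\subsection{Cartan graphs}

A generalized Cartan matrix is an integer matrix $(a_{ij})_{i,j\in\II}$
with $a_{ii}=2$, with $a_{ij}\le0$ for $i\ne j$, and with $a_{ij}=0$
exactly when $a_{ji}=0$.

\begin{definition}
A \emph{semi-Cartan graph} consists of a nonempty set $\X$, maps
$r_i:\X\to\X$ for $i\in\II$, and generalized Cartan matrices $(a_{ij}^X)$
for $X\in\X$, such that for all $i,j,X$:
\begin{itemize}
\item[](CG1) \ $r_i^2=\id$;
\item[](CG2) \ $a_{ij}^{r_i(X)}=a_{ij}^X$.
\end{itemize}
\end{definition}

Define an involution $s_i^X$ of $\ZZ^\theta$ by
$s_i^X(\alpha_j)=\alpha_j-a_{ij}^X\alpha_i$, and regard it as an arrow
$X\to r_i(X)$. The \emph{Weyl groupoid} has object set $\X$, and its
morphisms $Y\to X$ are the automorphisms of $\ZZ^\theta$ obtained by
composing such arrows along a path from $Y$ to $X$. The set of
\emph{real roots} at $X$ is
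\[
 \Delta^{X,\re}=\{w(\alpha_k)\mid k\in\II,\ Y\in\X,\ w:Y\to X\}.
\]
Clearly $w(\Delta^{Y,\re})=\Delta^{X,\re}=-\Delta^{X,\re}$ for every
$w:Y\to X$. Real roots are \emph{indivisible}, that is, their coordinates
have greatest common divisor $1$.

\begin{definition}
A semi-Cartan graph is a \emph{Cartan graph} if for all $X\in\X$ and
$i\ne j$:
\begin{itemize}
\item[](CG3) \ $\Delta^{X,\re}\subseteq\NN^\theta\cup-\NN^\theta$;
\item[](CG4) \ if $m=|\Delta^{X,\re}\cap(\NN\alpha_i+\NN\alpha_j)|$ is
finite, then $(r_ir_j)^m(X)=X$.
\end{itemize}
\end{definition}

\subsection{Yetter--Drinfeld modules and braided categories}
\label{sec:cat}

Over a coquasi-Hopf algebra with bijective antipode, the
finite-dimensional Yetter--Drinfeld modules form an abelian rigid braided
monoidal category \cite{LZW}. It is thus an example of $\C$, and we use
nothing else about coquasi-Hopf algebras. By the coherence theorem
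\cite{JS} we suppress associativity and unit constraints.

We use the following standard properties of $\C$; see \cite{EGNO,JS}. The
tensor product is exact in each variable. Duality is an exact
anti-equivalence, so it preserves simplicity. If $\omega:V^*\ot V\to\one$
is the evaluation, then $\omega c_{V,V^*}:V\ot V^*\to\one$ is also the
evaluation of a duality; in particular $V^{**}\cong V$.

By the Jordan--H\"older theorem, the classes of simple objects form a basis
of the rational Grothendieck ring $\mathcal R=\mathbb Q\ot_\ZZ K_0(\C)$.
Hence $[X]=0$ implies $X=0$, and $[X]=[S]$ with $S$ simple implies
$X\cong S$. The ring $\mathcal R$ is commutative because $\C$ is braided,
and $[X]^*=[X^*]$ defines a linear involution of $\mathcal R$.

A \emph{graded object} is a family $X=(X_\beta)_{\beta\in\ZZ^\theta}$ in
$\C$ with $X_\beta=0$ for $\beta\notin\NN^\theta$. Each component of a
tensor product of graded objects is a finite direct sum, so all
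constructions below take place degreewise in $\C$. The \emph{Hilbert
series}
\[
 h(X)=\sum_\beta[X_\beta]\,t^\beta\in\mathcal R[[t_1,\ldots,t_\theta]]
\]
satisfies $h(X\ot Y)=h(X)h(Y)$.

\subsection{Nichols algebras and skew derivations}\label{sec:der}

We write $\mu,\eta,\Delta,\varepsilon$ for the structure maps of algebras
and bialgebras. Let $S$ be a subalgebra of an algebra $B$, and let
$Y\in\C$. A morphism $d:S\to Y\ot B$ is a \emph{$c$-derivation} if
\begin{equation}\label{eq:leibniz}
 d\mu=(Y\ot\mu)\bigl(d\ot S+(c_{S,Y}\ot B)(S\ot d)\bigr).
\end{equation}
We record two immediate facts.
\begin{itemize}
\item[(D1)] If a subalgebra $G\subseteq S$ is generated by $X$ and
$d(X)\subseteq Y\ot G$, then $d(G)\subseteq Y\ot G$.
\item[(D2)] If $B$ is a bialgebra, $\Delta(S)\subseteq S\ot B$, and
$p:S\to Y$ satisfies $p\mu=p\ot\varepsilon+\varepsilon\ot p$, then
$(p\ot B)\Delta$ is a $c$-derivation.
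\end{itemize}
The first follows from \eqref{eq:leibniz}, which also forces $d\eta=0$. For
the second, apply $p\ot B$ to the axiom
$\Delta\mu=(\mu\ot\mu)(B\ot c_{B,B}\ot B)(\Delta\ot\Delta)$.

Let $M$ be a tuple and $W=\bigoplus_kM_k$. The Nichols algebra $B=\bB(M)$
is the quotient of the tensor bialgebra $T(W)$ by the kernels of the
quantum symmetrizers. It is a graded bialgebra, and by (D2) the maps
$\partial_k=(\operatorname{pr}_{\alpha_k}\ot B)\Delta:B\to M_k\ot B$ are
$c$-derivations. We need only two of its properties.
\begin{itemize}
\item[(N1)] $B_0=\one$, $B_{\alpha_k}=M_k$, and the $M_k$ generate $B$.
\item[(N2)] $\bigcap_{k\in\II}\ker\partial_k=B_0$.
\end{itemize}
For (N2), recall that the $n$-th symmetrizer is the component
$\Delta_{1,\ldots,1}$ of the iterated coproduct of $T(W)$ \cite{Sch}. So
$\Delta_{1,\ldots,1}$ is a monomorphism on the part of $B$ of total degree
$n\ge1$. By coassociativity, so are $\Delta_{1,n-1}$ and $\Delta_{n-1,1}$.

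The algebra $B$ with the coproduct $c_{B,B}^{-1}\Delta$ is a bialgebra
$B^{\cop}$ in $\overline\C$ \cite[Section~3.2]{HS20}. It satisfies (N1), and
it satisfies (N2) because $\Delta_{n-1,1}$ is a monomorphism.

\subsection{Reflected tuples}\label{sec:refl}

Fix $i\in\II$. The adjoint action of $M_i$ on $B=\bB(M)$ is
\[
 e=\mu-\mu c_{M_i,B}:M_i\ot B\longrightarrow B.
\]
For $j\ne i$, define $L_j^n=(\ad M_i)^n(M_j)$ by $L_j^0=M_j$ and
$L_j^{n+1}=e(M_i\ot L_j^n)$, and put $L_j^n=0$ for $n<0$.

\begin{definition}
The tuple $M$ \emph{admits the $i$-th reflection} if for each $j\ne i$
there is a largest $m_j$ with $L_j^{m_j}\ne0$. In this case we set
\[
 a_{ii}^M=2,\quad a_{ij}^M=-m_j,\qquad
 R_i(M)_i=M_i^*,\quad R_i(M)_j=L_j^{m_j}\qquad(j\ne i),
\]
and $s_i^M(\alpha_k)=\alpha_k-a_{ik}^M\alpha_i$. It \emph{admits all
reflections} if every iterate $R_{i_l}\cdots R_{i_1}(M)$ is defined. Then
$\G(M)$ consists of the set $\X$ of isomorphism classes $[P]$ of these
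iterates ($l\ge0$), the maps $r_i([P])=[R_i(P)]$, and the matrices
$(a_{ij}^P)$.
\end{definition}

These data are well defined, since isomorphic tuples have isomorphic
Nichols algebras. Lemma~\ref{lem:string} will show that $R_i(M)$ again
consists of simple objects.

\section{Reflections of Nichols algebras}

In this section we compare the coinvariants before and after one
reflection. We fix a tuple $M$ and an index $i$, and put $B=\bB(M)$ and
$V=M_i$. The letter $j$ always denotes an index different from $i$.

\subsection{The algebra of coinvariants}\label{sec:K}

This subsection uses only that $B$ is a graded bialgebra satisfying (N1)
and (N2). Let $A=\bigoplus_{n\ge0}B_{n\alpha_i}$, and let $\pi:B\to A$ be
the graded projection. For degree reasons, $A$ is a subbialgebra and $\pi$
is a bialgebra morphism. Put
\[
 \rho=(B\ot\pi)\Delta:B\to B\ot A,\qquad K=K_i^M=\ker(\rho-B\ot\eta).
\]

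\begin{lemma}\label{lem:K}
\textup{(1)} $K$ is a graded subalgebra, $\Delta(K)\subseteq B\ot K$, and
$e(V\ot K)\subseteq K$.

\textup{(2)} The multiplication $K\ot A\to B$ is an isomorphism, and $K$ is
generated by the $L_j^n$. In particular,
\[
 h(B)=h(K)h(A),\qquad K_{\alpha_j+n\alpha_i}=L_j^n,\qquad
 K_{n\alpha_i}=0\ \text{ for }n\ne0 .
\]
\end{lemma}

\begin{proof}
(1) The first claim holds because $\rho$ is an algebra morphism, and the
second because $(B\ot\rho)\Delta=(\Delta\ot A)\rho$. Since $V$ is
primitive,
\[
 \rho\mu=\mu\ot\eta+c_{V,K}\ \text{ on }V\ot K,\qquad
 \rho\mu=\mu\ot\eta+\id\ \text{ on }K\ot V.
\]
Hence $\rho e=e\ot\eta$ on $V\ot K$, which is the third claim.

(2) On $K\ot A$ we have $\rho\mu=(\mu\ot A)(K\ot\Delta)$. On the summand
$K\ot B_{n\alpha_i}$, this is the inclusion into $B\ot B_{n\alpha_i}$ plus
terms in $B\ot B_{r\alpha_i}$ with $r<n$. By triangularity,
$\mu:K\ot A\to B$ is a monomorphism.

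Let $S$ be the subalgebra generated by the $L_j^n$. Since
$M_j\subseteq K$, part (1) gives $S\subseteq K$. From
$VL_j^n\subseteq L_j^{n+1}+L_j^nV$ we get $VS\subseteq S+SV$. Thus $SA$ is
stable under left multiplication by every $M_k$, and $SA=B$ by (N1). It
follows that $\mu:K\ot A\to B$ is an isomorphism and that $S\ot A=K\ot A$.
Taking the summand $A_0=\one$ gives $S=K$.
\end{proof}

By part (1), the $\partial_k$ restrict to derivations $K\to M_k\ot K$.

\begin{lemma}\label{lem:partial}
\textup{(1)} For $k\ne i$, the map $\partial_k$ is the identity
$M_k\to M_k\ot K_0$ on $L_k^0$, and it vanishes on every other $L_j^n$.

\textup{(2)} $\partial_i(L_j^n)\subseteq V\ot L_j^{n-1}$, and $\partial_i$ is a
monomorphism on $L_j^n$ for $n\ge1$.

\textup{(3)} On $V\ot K$ we have
\begin{equation}\label{eq:comm}
 \partial_ie=(V\ot e)(c_{V,V}\ot K)(V\ot\partial_i)+\id-c_{K,V}c_{V,K}.
\end{equation}
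\end{lemma}

\begin{proof}
Part (1) and the inclusion in (2) follow from the description of the
components of $K$ in Lemma~\ref{lem:K}. The rest of (2) follows from (1)
and (N2). For (3), the rule \eqref{eq:leibniz} gives
\begin{align*}
 \partial_i\mu&=\id+(V\ot\mu)(c_{V,V}\ot K)(V\ot\partial_i)
   &&\text{on }V\ot K,\\
 \partial_i\mu&=c_{K,V}+(V\ot\mu)(\partial_i\ot V)
   &&\text{on }K\ot V.
\end{align*}
Compose the second equation with $c_{V,K}$ and subtract it from the first,
using
$(\partial_i\ot V)c_{V,K}=(V\ot c_{V,K})(c_{V,V}\ot K)(V\ot\partial_i)$.
\end{proof}

\subsection{The transposed operators}

Let $U=V^*$, with evaluation $\omega:U\ot V\to\one$, and put
$\tau=\omega c_{V,U}$. Since $\tau$ is an evaluation too, the map
\[
 \operatorname{Hom}(X,U\ot Y)\longrightarrow\operatorname{Hom}(V\ot X,Y),
 \qquad g\longmapsto g^\sharp=(\tau\ot Y)(V\ot g),
\]
is bijective. Define $d_i:K\to U\ot K$ and $f:U\ot K\to K$ by
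\[
 d_i^\sharp=e,\qquad f=-(\omega\ot K)(U\ot\partial_i).
\]
The next lemma says that $(d_i,f)$ behaves in $\overline\C$ as
$(\partial_i,e)$ does in $\C$.

\begin{lemma}\label{lem:transpose}
The map $d_i$ is a $\cb$-derivation, and on $U\ot K$ we have
\begin{equation}\label{eq:comm2}
 d_if=(U\ot f)(\cb_{U,U}\ot K)(U\ot d_i)+\id-\cb_{K,U}\cb_{U,K}.
\end{equation}
\end{lemma}

\begin{proof}
For any $Z$, naturality of the braidings with respect to $\tau$ and
$\omega$ gives
\begin{align}
 (\tau\ot Z)(V\ot\cb_{Z,U})&=(Z\ot\tau)(c_{V,Z}\ot U),\label{eq:slide1}\\
 (\omega\ot Z)(U\ot c_{Z,V})&=(Z\ot\omega)(\cb_{U,Z}\ot V).\label{eq:slide2}
\end{align}
From \eqref{eq:slide1} we obtain
\begin{equation}\label{eq:sharp}
 \bigl((\cb_{Z,U}\ot K)(Z\ot d_i)\bigr)^\sharp=(Z\ot e)(c_{V,Z}\ot K).
\end{equation}
By the case $Z=K$, the bijection $\sharp$ turns the $\cb$-derivation rule
for $d_i$ into
\[
 e(V\ot\mu)=\mu(e\ot K)+\mu(K\ot e)(c_{V,K}\ot K),
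\]
and this is clear on substituting $e=\mu-\mu c_{V,K}$. By the case $Z=U$,
it turns \eqref{eq:comm2} into
\begin{equation}\label{eq:ef}
 e(V\ot f)=f(U\ot e)(c_{V,U}\ot K)+(\id-\cb_{K,U}\cb_{U,K})^\sharp .
\end{equation}

To prove \eqref{eq:ef}, apply
$\Lambda(g)=(\omega\ot K)(U\ot g)(c_{V,U}\ot K)$ to the four terms of
\eqref{eq:comm}. Directly from the definitions,
\[
 \Lambda(\partial_ie)=-f(U\ot e)(c_{V,U}\ot K),\qquad
 \Lambda(\id)=\id^\sharp .
\]
Since $(\omega\ot V)c_{V,U\ot V}=V\ot\omega$, the first term on the right
of \eqref{eq:comm} is sent to
\[
 e\,\bigl((\omega\ot V)c_{V,U\ot V}\ot K\bigr)(V\ot U\ot\partial_i)
 =-e(V\ot f).
\]
Finally, by \eqref{eq:slide2}, naturality and \eqref{eq:slide1}, in this
order,
\begin{align*}
 \Lambda(c_{K,V}c_{V,K})
 &=(K\ot\omega)(\cb_{U,K}\ot V)\,c_{V,U\ot K}\\
 &=(K\ot\tau)(c_{V,K}\ot U)(V\ot\cb_{U,K})
 =(\cb_{K,U}\cb_{U,K})^\sharp .
\end{align*}
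These four values turn \eqref{eq:comm} into \eqref{eq:ef}.
\end{proof}

From now until the end of the proof of Theorem~\ref{thm:reflection}, assume
that $M$ admits the $i$-th reflection. Write $N=R_i(M)$ and $s=s_i^M$, so
that $N_i=U$ and $N_j=L_j^{m_j}$.

\begin{lemma}\label{lem:string}
Each $N_j$ is simple, and $f(U\ot L_j^n)=L_j^{n-1}$ for $n\le m_j$.
\end{lemma}

\begin{proof}
Put $m=m_j$. Let $X^m$ be any nonzero subobject of $N_j$, and define
$X^{n-1}=f(U\ot X^n)\subseteq L_j^{n-1}$ for $n\le m$. Up to sign, $f$ is
the transpose of $\partial_i$. So Lemma~\ref{lem:partial}(2) shows that
$X^m,\ldots,X^0$ are all nonzero. As $M_j$ is simple, $X^0=M_j$.

Set $X^{m+1}=0$. Then $e(V\ot X^m)\subseteq X^{m+1}$, and \eqref{eq:ef}
gives
\[
 e(V\ot X^{n-1})\subseteq f\bigl(U\ot e(V\ot X^n)\bigr)+X^n .
\]
By descending induction, $e(V\ot X^n)\subseteq X^{n+1}$ for all $n\le m$.
Starting from $X^0=M_j$, we conclude that $X^n=L_j^n$ for all $n\le m$.
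This proves both claims.
\end{proof}

\begin{lemma}\label{lem:dk}
For each $k\ne i$ there is a $\cb$-derivation $d_k:K\to N_k\ot K$ which is
the identity $N_k\to N_k\ot K_0$ on $L_k^{m_k}$ and vanishes on every other
$L_j^n$.
\end{lemma}

\begin{proof}
Let $p:K\to N_k$ be the projection onto the component of degree
$\alpha_k+m_k\alpha_i$. It kills $K_0$ and every product of two or more of
the generators $L_j^n$, so $p\mu=p\ot\varepsilon+\varepsilon\ot p$. By
Lemma~\ref{lem:K}(1), the coproduct of $B^{\cop}$ maps $K$ into $K\ot B$.
Thus (D2), applied in $\overline\C$, yields a $\cb$-derivation
\[
 d_k=(p\ot B)c_{B,B}^{-1}\Delta:K\longrightarrow N_k\ot B .
\]
It maps $L_j^n$ into $N_k\ot B_{\alpha_j-\alpha_k+(n-m_k)\alpha_i}$. For
$n\le m_j$ this object is zero unless $(j,n)=(k,m_k)$, and in that case
$d_k$ is the identity by the counit axiom. By (D1), $d_k$ takes values in
$N_k\ot K$.
\end{proof}

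\subsection{The reflection theorem and the semi-Cartan axioms}

\begin{thm}\label{thm:reflection}
The tuple $N=R_i(M)$ admits the $i$-th reflection, $a_{ij}^N=a_{ij}^M$ for
all $j$, and $R_i(N)\cong M$. Moreover,
\begin{equation}\label{eq:K}
 \bigl[(K_i^N)_{s(\beta)}\bigr]=\bigl[(K_i^M)_\beta\bigr]
 \qquad\text{for all }\beta\in\ZZ^\theta .
\end{equation}
\end{thm}

\begin{proof}
Apply Section~\ref{sec:K} to the bialgebra $\bB(N)^{\cop}$ in
$\overline\C$, and denote the resulting data by $A'$, $K'$, $e'$,
$\partial_k'$ and $L_j'^{\,n}$. Lemma~\ref{lem:K}, for $\bB(N)^{\cop}$ and
for $\bB(N)$, gives $h(K')h(A')=h(\bB(N))=h(K_i^N)h(A')$. Since $h(A')$ has
constant term $1$,
\begin{equation}\label{eq:cop}
 h(K')=h(K_i^N).
\end{equation}

\textbf{Step 1.} \emph{There is an algebra morphism $T:K\to K'$ which is
the identity on each $N_j$, maps $K_\beta$ onto $K'_{s(\beta)}$, and
satisfies $\partial_i'T=(U\ot T)d_i$.}

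Grade the product algebra $K\oplus K'$ by placing
$K_\beta\oplus K'_{s(\beta)}$ in degree $s(\beta)$. All degrees that occur
lie in $\NN^\theta$, because the generator $L_j^n$ receives the degree
$\alpha_j+(m_j-n)\alpha_i$. This algebra carries the $\cb$-derivations
$D_k=d_k\oplus\partial_k'$ for $k\in\II$, and the operator $F=f\oplus e'$.
The pair $(D_i,F)$ satisfies \eqref{eq:comm2}: on $K$ by
Lemma~\ref{lem:transpose}, and on $K'$ by Lemma~\ref{lem:partial}(3) in
$\overline\C$.

Let $\Gamma_j^0\subseteq K\oplus K'$ be the diagonal copy of $N_j$, and put
$\Gamma_j^{n+1}=F(U\ot\Gamma_j^n)$. Let $G$ be the graded subalgebra
generated by all $\Gamma_j^n$; then $G_0$ is the diagonal copy of $\one$.
The object $\Gamma_j^n$ projects onto $L_j^{m_j-n}$ by
Lemma~\ref{lem:string}, and onto $L_j'^{\,n}$ by definition. By
Lemma~\ref{lem:K}(2), $G$ projects onto both $K$ and $K'$.

We claim that $D_k(G)\subseteq N_k\ot G$ for all $k$. By (D1) it is enough
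to check this on the $\Gamma_j^n$. For $k\ne i$,
Lemmas~\ref{lem:partial}(1) and~\ref{lem:dk} show that $D_k$ maps
$\Gamma_k^0$ into $N_k\ot G_0$ and kills the other $\Gamma_j^n$. For $k=i$
we have $D_i(\Gamma_j^0)=0$, since $e(V\ot N_j)=0$ and
$\partial_i'(N_j)=0$. Then \eqref{eq:comm2} gives
$D_i(\Gamma_j^{n+1})\subseteq U\ot\Gamma_j^n$ by induction on $n$.

Consequently the graded subobject $J=G\cap(0\oplus K')$ of $K'$ satisfies
$\partial_k'(J)\subseteq N_k\ot J$ for all $k$, and $J_0=0$. A nonzero
component of $J$ of least total degree would be killed by all
$\partial_k'$, contrary to (N2). Hence $J=0$, and $G$ is the graph of a
morphism $T$ with the stated properties.

\textbf{Step 2.} By Step 1, $\ker T$ is stable under $d_i$, and therefore
under $e=d_i^\sharp$. It does not contain $N_j=(\ad V)^{m_j}(M_j)$, so it
does not contain the simple object $M_j$. Thus
\[
 K'_{\alpha_j+m_j\alpha_i}=T(M_j)\cong M_j,\qquad
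 K'_{\alpha_j+n\alpha_i}=T(L_j^{m_j-n})=0\quad\text{for }n>m_j .
\]
By \eqref{eq:cop} and Lemma~\ref{lem:K}(2), the subobject
$(\ad N_i)^n(N_j)$ of $\bB(N)$ is isomorphic to $M_j$ for $n=m_j$ and is
zero for $n>m_j$. Together with $V^{**}\cong V$, this proves the first
sentence of the theorem.

\textbf{Step 3.} By Lemma~\ref{lem:string} and Step 2, we may also apply
Step 1 to $N$. In view of \eqref{eq:cop}, the two surjections give
\[
 \operatorname{length}(K_i^M)_\beta\ \ge\
 \operatorname{length}(K_i^N)_{s(\beta)}\ \ge\
 \operatorname{length}(K_i^{R_i(N)})_{\beta}\ =\
 \operatorname{length}(K_i^M)_\beta .
\]
So $T$ is an isomorphism, and \eqref{eq:K} follows from \eqref{eq:cop}.
\end{proof}

\begin{cor}\label{cor:semi}
If $M$ admits all reflections, then $\G(M)$ is a semi-Cartan graph.
\end{cor}

\begin{proof}
Theorem~\ref{thm:reflection} gives (CG1) and (CG2). For any tuple $P$ and
$i\ne j$, Lemma~\ref{lem:K}(2) gives
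$[(\ad P_i)(P_j)]=[\bB(P)_{\alpha_i+\alpha_j}]-[P_i][P_j]$. The right side
is symmetric in $i$ and $j$, so $a_{ij}^P=0$ exactly when $a_{ji}^P=0$.
\end{proof}

\section{The Cartan graph of a tuple}

In this section $M$ admits all reflections. We extract an invariant of the
Weyl groupoid of $\G(M)$ from the Hilbert series, and deduce (CG3) and
(CG4) from it.

\subsection{The logarithm of the Hilbert series}

For $[P]\in\X$ and $\beta\in\ZZ^\theta$, define elements $\ell_P(\beta)$
and $\chi_P(\beta)$ of $\mathcal R$ by
\[
 \log h(\bB(P))=\sum_\beta\ell_P(\beta)\,t^\beta,\qquad
 \chi_P(\beta)=\ell_P(\beta)+\ell_P(-\beta)^* ,
\]
where $\ell_P(\beta)=0$ for $\beta\notin\NN^\theta$. Then $\chi_P$ vanishes
outside $\NN^\theta\cup-\NN^\theta$, and
\begin{equation}\label{eq:simple}
 \chi_P(\alpha_k)=[P_k],\qquad\chi_P(-\alpha_k)=[P_k^*].
\end{equation}

\begin{prop}\label{prop:chi}
Let $w:[P]\to[Q]$ be a morphism of the Weyl groupoid. Then
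$\chi_Q(w(\beta))=\chi_P(\beta)$ for every indivisible
$\beta\in\ZZ^\theta$. In particular,
\begin{equation}\label{eq:label}
 \chi_Q(w(\alpha_k))=[P_k]\qquad\text{for all }k\in\II .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $Q=R_i(P)$ and $w=s_i^P$. For $\beta=\pm\alpha_i$ the
claim follows from \eqref{eq:simple}, since $Q_i=P_i^*$. Now let
$\beta\notin\ZZ\alpha_i$, and write $h(\bB(P))=h(K)h(A)$ with $K=K_i^P$, as
in Lemma~\ref{lem:K}. Since $\mathcal R$ is commutative,
$\log h(\bB(P))=\log h(K)+\log h(A)$. The last summand involves only
$t_i$, so
\[
 \ell_P(\beta)=\sum_{r\ge1}\frac{(-1)^{r-1}}{r}
 \sum_{\substack{\gamma_1+\cdots+\gamma_r=\beta\\
                 \gamma_1,\ldots,\gamma_r\in\ZZ^\theta\setminus\{0\}}}
 [K_{\gamma_1}]\cdots[K_{\gamma_r}],
\]
with only finitely many nonzero terms. The same formula expresses
$\ell_Q(w(\beta))$ in terms of $K_i^Q$. By \eqref{eq:K}, the substitution
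$\gamma_n\mapsto w(\gamma_n)$ matches the two sums term by term. Thus
$\ell_Q(w(\beta))=\ell_P(\beta)$, and the same holds for $-\beta$.
\end{proof}

\subsection{Proof of (CG3) and (CG4)}

\begin{thm}\label{thm:main}
If a tuple $M$ of simple objects of $\C$ admits all reflections, then
$\G(M)$ is a Cartan graph.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:semi}, only (CG3) and (CG4) remain.

\textbf{(CG3).} By \eqref{eq:label}, $\chi_Q$ is nonzero at every real root
at $[Q]$. Hence these roots lie in $\NN^\theta\cup-\NN^\theta$.

\textbf{(CG4).} Let $X\in\X$ and $i\ne j$, and suppose that
$m=|\Delta^{X,\re}\cap(\NN\alpha_i+\NN\alpha_j)|$ is finite. Orient the
plane $E=\mathbb R\alpha_i+\mathbb R\alpha_j$ by the basis
$(\alpha_i,\alpha_j)$. By (CG3), the set $\Sigma=\Delta^{X,\re}\cap E$ has
exactly $2m$ elements. Being indivisible, they lie on distinct rays.

For $n\ge0$, let $i_n=i$ if $n$ is odd and $i_n=j$ if $n$ is even. Put
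$X_0=X$, $w_0=\id$, and
\[
 X_n=r_{i_n}(X_{n-1}),\qquad w_n=w_{n-1}s_{i_n}^{X_n}:X_n\to X
 \qquad(n\ge1).
\]
Let $\beta_n=-w_n(\alpha_{i_n})\in\Sigma$ for $n\ge0$, so that
$\beta_{n+1}=w_n(\alpha_{i_{n+1}})$. Since $w_n$ has determinant $(-1)^n$
on $E$, the basis $(\beta_n,\beta_{n+1})$ is positively oriented. No
element of $\Sigma$ has the form $a\beta_n+b\beta_{n+1}$ with $a,b>0$, for
its image $-a\alpha_{i_n}+b\alpha_{i_{n+1}}$ under $w_n^{-1}$ would violate
(CG3). Hence $\beta_{n+1}$ is the successor of $\beta_n$ in the cyclic
order of $\Sigma$. It follows that $\beta_{2m}=\beta_0$ and
$\beta_{2m+1}=\beta_1$, that is, $w=w_{2m}$ fixes $\alpha_j$ and
$\alpha_i$.

For $k\notin\{i,j\}$ we have $w(\alpha_k)=\alpha_k+\gamma$ with
$\gamma\in E$, and hence $w^{-1}(\alpha_k)=\alpha_k-\gamma$. Both vectors
are real roots with $k$-th coordinate $1$, so (CG3) forces $\gamma=0$.
Thus $w$ is the identity of $\ZZ^\theta$.

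Write $X_{2m}=[P]$ and $X=[Q]$. By \eqref{eq:label} and \eqref{eq:simple},
\[
 [P_k]=\chi_Q(w(\alpha_k))=\chi_Q(\alpha_k)=[Q_k]
 \qquad\text{for all }k\in\II .
\]
So $(r_jr_i)^m(X)=X_{2m}=X$, and $(r_ir_j)^m(X)=X$ by (CG1).
\end{proof}

Taking for $\C$ the category of finite-dimensional Yetter--Drinfeld modules
from Section~\ref{sec:cat} gives \cite[Theorem~A]{LL}, and completes the
proof of Theorem~A.

\end{document}
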